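\documentclass[a4paper,10pt]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb, amsmath, amsthm, bbm}
\usepackage[margin=26mm]{geometry}

\def \k{\mathbbm{k}}
\def \Z{\mathbbm{Z}}
\def \o{\otimes}
\def \D{\Delta}
\def \B{\mathcal{B}}
\def \E{\mathcal{E}}
\def \id{\operatorname{id}}
\def \gr{\operatorname{gr}}
\def \GK{\operatorname{GKdim}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Braided Linear Spaces and Antipodes of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct affine noetherian PI Hopf algebras in characteristic zero whose antipodes have infinite order, and so answer a question of Brown and Zhang in the negative. They are bosonizations of braided linear spaces over commutative Hopf algebras. One of them is pointed of Gelfand-Kirillov dimension $2$, and in another no nonzero power of the antipode is inner. In positive characteristic we prove that the answer is affirmative for all pointed Hopf algebras.
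\end{abstract}

\maketitle

\section{Introduction}
Coordinate algebras of affine algebraic groups, finite-dimensional Hopf algebras and quantum groups at roots of unity all belong to one class, that of the \emph{affine noetherian PI Hopf algebras}. Here affine means finitely generated as an algebra, and PI means that a polynomial identity holds. A good deal of the finite-dimensional theory survives in this class. Wu and Zhang \cite{wz} proved that its members are Artin-Schelter Gorenstein, which is the substitute for the Frobenius property. Brown and Zhang \cite{bz} extended to them, up to an inner automorphism, Radford's formula for the fourth power of the antipode $S$. The best known consequence of the original formula \cite{r1} is that $S$ has finite order in finite dimension. At the other end of the class, $S^2=\id$ for every commutative Hopf algebra.

This paper is devoted to the question that these facts suggest, raised in \cite[Question 6.2]{bz}: \emph{does the antipode of an affine noetherian PI Hopf algebra have finite order?} The formula of \cite{bz} shows that some power of $S$ is inner when the homological integral has finite order. Recently Wu and Zhu \cite{wzhu} expressed $S^4$ through two commuting conjugations, by a group-like element and by a character, and deduced a partial affirmative answer. Outside the PI class antipodes of infinite order are common, and $S^2$ may well be unipotent. This happens for some of Zhuang's connected Hopf algebras \cite{zh} and for twisted function algebras \cite{eg}. Inside the class, the example closest to ours is the biproduct of Gelaki and Letzter \cite{gl}. It is not finite over any normal commutative Hopf subalgebra, but it has $S^4=\id$.

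Let us describe our results. We work over an algebraically closed field $\k$. When $\operatorname{char}\k=0$ we show that the answer is negative. There is a pointed Hopf algebra of Gelfand-Kirillov dimension $2$, free of rank $8$ over an affine commutative Hopf subalgebra, with linearly independent elements $x,y$ such that
\begin{equation}
S^{2r}(y)=(-1)^r(y-rx)
\end{equation}
for all $r\in\Z$ (Theorem \ref{main}). Even the weaker conclusion that some nonzero power of $S$ is inner fails, in Gelfand-Kirillov dimension $4$ (Theorem \ref{outer}). For pointed Hopf algebras we also show that unipotence is the only obstruction: in any pointed PI Hopf algebra a power of $S^2$ is locally unipotent. It follows that the antipode of an affine pointed PI Hopf algebra has finite order if $\operatorname{char}\k>0$, and also if the algebra is generated by group-like and skew-primitive elements (Theorems \ref{unip} and \ref{degone}). Thus for pointed Hopf algebras the question has an affirmative answer exactly in positive characteristic.

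Our construction follows the scheme by which Huang and Yang \cite{hy}, extending Andruskiewitsch and Schneider \cite{as}, obtained the quasi-quantum linear spaces. One keeps the simplest braided Hopf algebras, those with nilpotent quasi-commutative generators, and changes the Yetter-Drinfeld category in which they live. One then isolates an admissibility condition on the generators and applies the bosonization of Majid \cite{m} and Radford \cite{r2}. In \cite{hy} the category of an abelian group is changed by a $3$-cocycle. We need no associator, and use instead the category of the coordinate algebra of a nonabelian algebraic group. This base is still commutative, which makes the bosonization PI. It is no longer cocommutative, so the quasi-commutation relations do not force the braiding to be diagonal, as they do in \cite[Lemma 4.4]{hy}. Off-diagonal terms can cancel in the relations and yet survive in $S^2$.

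The paper is arranged as follows. Section 2 collects the background. Section 3 contains the affirmative results on pointed Hopf algebras. The braided linear spaces are constructed in Section 4, and they are bosonized in Section 5. The last two sections do not depend on Section 3, apart from one remark.

\section{Preliminaries}
This section fixes notation for Yetter-Drinfeld modules, Nichols algebras and bosonization, for which our reference is \cite{hs}. It also lists the facts on PI algebras that we need.

\subsection{Yetter-Drinfeld categories}
Let $K$ be a Hopf algebra with bijective antipode, and write $\D(f)=f_1\o f_2$. An object of $\YD{K}$ is a left $K$-module $V$ with a left coaction $\delta(v)=v_{-1}\o v_0$ such that
\begin{equation}\label{yd}
f_1v_{-1}\o f_2\cdot v_0=(f_1\cdot v)_{-1}f_2\o (f_1\cdot v)_0
\end{equation}
for all $f\in K$ and $v\in V$. It is enough to check \eqref{yd} for $f$ in a set of algebra generators. The braiding is $c(v\o v')=v_{-1}\cdot v'\o v_0$. We attach to $V$ the operator
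\begin{equation}
\theta_V\colon V\to V,\qquad \theta_V(v)=S(v_{-1})\cdot v_0.
\end{equation}

\subsection{Nichols algebras}\label{nichols}
The Nichols algebra of $V\in\YD{K}$ is $\B(V)=\bigoplus_{k\geq0}V^{\o k}/\ker\Omega_k$, where $\Omega_k$ is the quantum symmetrizer. In particular $\Omega_2=\id+c$. It is a graded Hopf algebra in $\YD{K}$. Every connected graded Hopf algebra in $\YD{K}$ generated by its degree one part $V$ maps onto $\B(V)$, and a surjective morphism $V\to W$ induces a surjection $\B(V)\to\B(W)$. If $V=\k X$ with $c=q\id$, and $q^i\neq1$ for $1\leq i\leq d$, then $X^d\neq0$ in $\B(V)$.

We record a result of Andruskiewitsch, Angiono and Heckenberger \cite{aah}. It will be used only for Theorem \ref{degone}.

\begin{proposition}\label{block}
Let $\operatorname{char}\k=0$. Let $W$ be a Yetter-Drinfeld module over a cyclic group $\langle g\rangle$, homogeneous of degree $g$, with a basis $X_1,X_2$ such that $g\cdot X_1=qX_1$ and $g\cdot X_2=qX_2+X_1$. If $\GK\B(W)<\infty$, then $q=\pm1$. For $q=1$ put $a=X_2$, $b=X_1$, and for $q=-1$ put $a=X_2^2$, $b=X_1X_2+X_2X_1$. Then $b$ is not nilpotent in $\B(W)$, and $ab-ba$ is a nonzero multiple of $b^2$.
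\end{proposition}

\subsection{Bosonization}
For a Hopf algebra $R$ in $\YD{K}$, the bosonization $R\#K$ is an ordinary Hopf algebra on the space $R\o K$. It contains $R$ as a subalgebra and $K$ as a Hopf subalgebra. For $f\in K$, $r\in R$ and a primitive element $v\in R$ one has
\begin{equation}\label{bos}
fr=(f_1\cdot r)f_2,\qquad \D(v)=v\o1+v_{-1}\o v_0.
\end{equation}
The following formula is well known.

\begin{lemma}\label{square}
Let $V\subseteq R$ be a Yetter-Drinfeld submodule of primitive elements. Then the antipode of $R\#K$ satisfies $S^2(v)=\theta_V(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
By \eqref{bos} we have $S(v)=-S(v_{-1})v_0$ and $f\cdot v=f_1vS(f_2)$. Hence
\[ S^2(v)=-S(v_0)S^2(v_{-1})=S(v_{-1})\,v_0\,S^2(v_{-2})=S(v_{-1})\cdot v_0. \qedhere \]
\end{proof}

\subsection{PI algebras}
The following facts can be found in \cite{kl, mr}. A PI algebra satisfies a multilinear identity
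\begin{equation}\label{pi}
\sum_{\pi\in\mathfrak{S}_d}\lambda_\pi Y_{\pi(1)}\cdots Y_{\pi(d)}=0
\end{equation}
in which the scalars $\lambda_\pi$ are not all zero. Matrix algebras over commutative algebras are PI. An affine PI algebra has finite Gelfand-Kirillov dimension. By Posner's theorem, the quotient division ring of a PI domain is finite-dimensional over its center. We shall use one standard consequence.

\begin{lemma}\label{weyl}
Let $A$ be a PI algebra and $\operatorname{char}\k=0$. If $a,b\in A$ satisfy $ab-ba=f(b)$ for a nonzero polynomial $f$, then $b$ is algebraic over $\k$.
\end{lemma}

\begin{proof}
The Ore extension $E=\k[t][a;f\frac{d}{dt}]$ maps to $A$ by $t\mapsto b$. Its localization $\k(t)[a;f\frac{d}{dt}]$ is simple, so every nonzero ideal of $E$ meets $\k[t]$ nontrivially. If $b$ were transcendental, $E$ would therefore embed in $A$ and be a PI domain. Its quotient division ring would be finite-dimensional over the center. But in that ring $1=[f^{-1}a,t]$, and taking traces gives a contradiction.
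\end{proof}

\section{Nichols algebras and pointed PI Hopf algebras}
In this section $H$ is a pointed Hopf algebra satisfying an identity \eqref{pi} of degree $d$, and $m$ is the least common multiple of $1,\dots,d$. The characteristic is arbitrary. Let $G$ be the group of group-like elements and let $\{H_n\}$ be the coradical filtration. Then $\gr H=R\#\k G$ for a graded Hopf algebra $R$ in $\YD{\k G}$, and we write $V=R(1)=\bigoplus_{g\in G}V_g$. Since \eqref{pi} is multilinear, it also holds in $\gr H$. An operator $\phi$ is called locally unipotent if each vector is killed by a power of $\phi-\id$.

\subsection{The action of $g$ on $V_g$}

\begin{lemma}\label{root}
Let $A$ be an algebra satisfying \eqref{pi}. Suppose that $g\in A$ is invertible, $gX=qXg$ with $q\in\k^*$, and $X^d\neq0$. Then $q^m=1$.
\end{lemma}

\begin{proof}
Substitute $Y_i=Xg^{k_i}$ in \eqref{pi} and move the powers of $g$ to the right. As $X^d\neq0$, we get
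\[ \sum_{\pi\in\mathfrak{S}_d}\lambda_\pi\, q^{\sum_j(d-j)k_{\pi(j)}}=0\qquad\text{for all }(k_1,\dots,k_d)\in\Z^d. \]
This is a nontrivial linear relation among characters of $\Z^d$. The character indexed by $\pi$ takes the value $q^{d-\pi^{-1}(i)}$ on the $i$-th basis vector. Distinct characters are linearly independent, so $1,q,\dots,q^{d-1}$ cannot be pairwise distinct.
\end{proof}

\begin{proposition}\label{eigen}
For every $g\in G$, the element $g^m$ acts locally unipotently on $V_g$.
\end{proposition}

\begin{proof}
Suppose that $v\in V_g$ is killed by no power of $g^m-1$. Put $\Gamma=\langle g\rangle$ and $M=\k\Gamma\cdot v\in\YD{\k\Gamma}$. Then $M\cong\k[t^{\pm1}]/J$, with $t$ acting as $g$, and the ideal $J$ contains no power of $t^m-1$. Hence $J\subseteq(t-q)$ for some $q\in\k^*$ with $q^m\neq1$. So $M$ has a one-dimensional quotient $\k X$ of degree $g$ with $g\cdot X=qX$.

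The subalgebra $R'$ of $R$ generated by $M$ is a graded Hopf algebra in $\YD{\k\Gamma}$. By Subsection \ref{nichols} there are surjective algebra maps
\[ R'\#\k\Gamma\longrightarrow\B(M)\#\k\Gamma\longrightarrow\B(\k X)\#\k\Gamma. \]
The first algebra is contained in $\gr H$, so the last one satisfies \eqref{pi}. In it we have $gX=qXg$. Also $X^d\neq0$, because $q^i\neq1$ for $1\leq i\leq d$. This contradicts Lemma \ref{root}.
\end{proof}

\subsection{A power of $S^2$ is locally unipotent}
The passage from $V$ to $H$ along the coradical filtration goes back to Taft and Wilson \cite{tw}, see also Gilmartin \cite{gi}. Proposition \ref{eigen} takes the place of their finiteness assumptions.

\begin{theorem}\label{unip}
The automorphism $S^{2m}$ of $H$ is locally unipotent. If $H$ is affine and $\operatorname{char}\k=p>0$, then $S$ has finite order.
\end{theorem}

\begin{proof}
Put $\phi=S^{2m}$. It induces a graded Hopf algebra automorphism of $\gr H$ which is the identity in degree $0$. By Lemma \ref{square}, in $\gr H$ we have $\phi(vh)=(g^{-m}\cdot v)h$ for $v\in V_g$ and $h\in G$. So $\phi$ is locally unipotent on $(\gr H)(1)$ by Proposition \ref{eigen}, and then $\phi^{\o n}$ is locally unipotent on $(\gr H)(1)^{\o n}$. As $\gr H$ is coradically graded, the component
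\[ (\gr H)(n)\longrightarrow(\gr H)(1)^{\o n} \]
of the iterated comultiplication is injective. It intertwines $\phi$ and $\phi^{\o n}$. Hence each element of $H_n$ is sent into $H_{n-1}$ by a power of $\phi-\id$, and the first claim follows by induction on $n$.

In characteristic $p$ we have $(\phi-\id)^{p^e}=\phi^{p^e}-\id$. For large $e$, the algebra map $\phi^{p^e}$ therefore fixes a finite set of generators of $H$, and so it is the identity.
\end{proof}

\subsection{Hopf algebras generated by skew-primitive elements}

\begin{theorem}\label{degone}
If $\operatorname{char}\k=0$ and $H$ is generated by group-like and skew-primitive elements, then $S^{2m}=\id$.
\end{theorem}

\begin{proof}
The algebra $H$ is generated by $G$ and the spaces $P_g=\{a\in H\mid\D(a)=a\o1+g\o a\}$. On $P_g$ we have $S^2(a)=g^{-1}ag$. By Theorem \ref{unip} this operator is locally finite and its eigenvalues are $m$-th roots of unity. So it suffices to prove that conjugation by $g$ is diagonalizable on $P_g$.

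First, $g$ is diagonalizable on $V_g$. Otherwise $V_g$ contains a subspace $W$ as in Proposition \ref{block}. The algebra $\B(W)$ is a quotient of a subalgebra of $R$, so it is affine PI and has finite Gelfand-Kirillov dimension. The element $b$ of that proposition is homogeneous of positive degree and not nilpotent, hence transcendental. This contradicts Lemma \ref{weyl}.

Now $P_g/\k(g-1)$ embeds in $V_g$, compatibly with conjugation by $g$. If this conjugation is not diagonalizable on $P_g$, then $g\neq1$ and $gag^{-1}=a+(g-1)$ for some $a\in P_g$. Thus $g^kag^{-k}=a+k(g-1)$. So $g$ has infinite order and, being group-like, is transcendental. But $ag-ga=g-g^2$, which again contradicts Lemma \ref{weyl}.
\end{proof}

\section{Braided linear spaces over commutative Hopf algebras}
In this section we produce finite-dimensional Nichols algebras for which $\theta_V$ is not diagonalizable. We assume that $\operatorname{char}\k\neq2$. Let $L$ be an affine commutative Hopf algebra and put
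\[ K=L\o\k\langle z\rangle,\qquad z^2=1,\qquad\D(z)=z\o z. \]
Let $V\in\YD{L}$, with braiding $\sigma$. Setting $z\cdot v=-v$ and replacing the coaction by $v\mapsto zv_{-1}\o v_0$ turns $V$ into an object $V^-$ of $\YD{K}$. Its braiding is $-\sigma$, and $\theta_{V^-}=-\theta_V$.

\subsection{Admissible modules}

\begin{definition}
An $n$-dimensional object $V\in\YD{L}$ is called admissible if
\begin{itemize}
\item[(A1)] it has a filtration $V=V^0\supseteq V^1\supseteq\cdots\supseteq V^l=0$ by Yetter-Drinfeld submodules such that the braiding of $\gr V$ is the flip, and
\item[(A2)] the subspace $I=\ker(\id-\sigma)$ of $V\o V$ has dimension at least $n(n+1)/2$.
\end{itemize}
\end{definition}

\begin{theorem}\label{space}
Let $V$ be admissible of dimension $n$. Then $\dim I=n(n+1)/2$ and $\B(V^-)=T(V)/(I)$. The component of degree $k$ of this algebra has dimension $\binom nk$.
\end{theorem}

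\begin{proof}
Give $V^{\o k}$ the tensor product filtration and its subspaces the induced ones. By naturality the braiding preserves the filtration. By (A1), the symmetrizer $\Omega_k$ of $V^-$ induces the usual antisymmetrizer on $(\gr V)^{\o k}$, which has rank $\binom nk$. Since $\gr(\ker\Omega_k)\subseteq\ker(\gr\Omega_k)$, we obtain
\begin{equation}\label{lower}
\dim\B(V^-)(k)\geq\binom nk.
\end{equation}
For $k=2$ we have $\ker\Omega_2=I$, so $\gr I$ consists of symmetric tensors. By (A2) it is the whole space of symmetric tensors. The associated graded space of the ideal $(I)$ contains the ideal of $T(\gr V)$ generated by $\gr I$, and the quotient by the latter is the exterior algebra. Hence $T(V)/(I)$ has dimension at most $\binom nk$ in degree $k$. As it maps onto $\B(V^-)$, the theorem follows from \eqref{lower}.
\end{proof}

We write $\E(V)=\B(V^-)$ and call it the braided linear space of $V$, of rank $n$. Up to terms lying deeper in the filtration, its relations are $X_i^2=0$ and $X_iX_j=-X_jX_i$.

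\subsection{A braided linear space of rank $3$}
Let $L_3=\k[g^{\pm1},u]$ be the coordinate algebra of the affine group of the line, so that
\begin{equation}
\D(g)=g\o g,\qquad\D(u)=1\o u+u\o g,\qquad S(u)=-ug^{-1}.
\end{equation}
On a vector space $V_3$ with basis $x,y,w$ define
\begin{equation}\label{v3}
\begin{aligned}
\delta(x)&=1\o x, &\qquad \delta(y)&=1\o y+u\o w, &\qquad \delta(w)&=g\o w,\\
g\cdot x&=x, & g\cdot y&=y-x, & g\cdot w&=w,\\
u\cdot x&=0, & u\cdot y&=0, & u\cdot w&=x.
\end{aligned}
\end{equation}

\begin{proposition}\label{rank3}
$V_3$ is an admissible object of $\YD{L_3}$, and as an algebra $\E(V_3)$ is the exterior algebra of $V_3$. The operator $\theta_{V_3}$ fixes $x$ and $w$ and sends $y$ to $y-x$.
\end{proposition}

\begin{proof}
The coassociativity of $\delta$ follows from the formulas for $\D(g)$ and $\D(u)$. The operators $g-1$ and $u$ map $V_3$ into $\k x$ and kill $x$. So they commute and $g$ is invertible, and \eqref{v3} defines an action of $L_3$. The action of $g$ is a comodule map, which is \eqref{yd} for $f=g^{\pm1}$. For $f=u$, condition \eqref{yd} reads
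\[ v_{-1}\o u\cdot v_0+uv_{-1}\o g\cdot v_0=v_{-1}u\o v_0+(u\cdot v)_{-1}g\o(u\cdot v)_0. \]
Both sides equal $u\o x$ for $v=x$, and $g\o x+ug\o w$ for $v=w$. For $v=y$ the left side is $u\o x+u\o(y-x)+u^2\o w$ and the right side is $u\o y+u^2\o w$. Thus $V_3\in\YD{L_3}$.

The line $\k x$ is a Yetter-Drinfeld submodule, and $L_3$ acts through the counit on $\k x$ and on $V_3/\k x$. This gives (A1). The braiding $\sigma$ agrees with the flip on all tensor products of basis vectors, except that
\begin{equation}
\sigma(y\o w)=w\o y+x\o w,\qquad\sigma(w\o y)=y\o w-x\o w.
\end{equation}
The two extra terms cancel in the sum, so $\sigma$ fixes every symmetric tensor. This gives (A2), and Theorem \ref{space} shows that $\E(V_3)$ is the exterior algebra. Finally $\theta_{V_3}(x)=x$, $\theta_{V_3}(w)=g^{-1}\cdot w=w$ and $\theta_{V_3}(y)=y-ug^{-1}\cdot w=y-x$.
\end{proof}

\subsection{A braided linear space of rank $4$}
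Let $L_4$ be the coordinate algebra of $SL_2\times\mathbb{G}_a$. It is generated by $t_{ij}$ $(1\leq i,j\leq2)$ and $s$, where $\det(t_{ij})=1$, $\D(t_{ij})=\sum_lt_{il}\o t_{lj}$ and $s$ is primitive. Let $U$ have basis $e_1,e_2$ and let $D$ have basis $d_0,d_1$. Define operators $A_{ij}$ on $U$ and $N$ on $D$ by
\[ A_{ij}e_k=2\delta_{jk}e_i-\delta_{ij}e_k,\qquad Nd_0=d_1,\qquad Nd_1=0. \]
On $V_4=U\o D$ let $s$ act by $-1$, and for $e\in U$ and $d\in D$ put
\begin{gather}
t_{ij}\cdot(e\o d)=\delta_{ij}\,e\o d+A_{ij}e\o Nd, \label{act4}\\
\delta(e_i\o d)=\sum_jt_{ij}\o(e_j\o d)+\sum_jst_{ij}\o(e_j\o Nd). \label{coact4}
\end{gather}

\begin{lemma}
$V_4$ is an object of $\YD{L_4}$.
\end{lemma}

\begin{proof}
As $N^2=0$, the operators \eqref{act4} commute, and their determinant is $\id+(A_{11}+A_{22})\o N=\id$. So they define an action. The coaction is the tensor product of the coactions $e_i\mapsto\sum_jt_{ij}\o e_j$ on $U$ and $d\mapsto1\o d+s\o Nd$ on $D$.

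Condition \eqref{yd} holds for $f=s$, because $s$ is central, primitive and acts by a scalar. Let $f=t_{ij}$ and $v=e_k\o d$. After subtracting $t_{ij}v_{-1}\o v_0$, the two sides of \eqref{yd} become
\[ \sum_{l,r}t_{il}t_{kr}\o(A_{lj}e_r\o Nd)\qquad\text{and}\qquad\sum_l\delta(A_{il}e_k\o Nd)\,(t_{lj}\o1). \]
Both are equal to $\sum_r(2t_{ir}t_{kj}-t_{ij}t_{kr})\o(e_r\o Nd)$.
\end{proof}

\begin{proposition}\label{rank4}
$V_4$ is admissible, and $\theta_{V_4}=\id_U\o(1-2N)$.
\end{proposition}

\begin{proof}
The subspace $U\o d_1$ is a Yetter-Drinfeld submodule. On the associated graded module all terms containing $N$ vanish, so its braiding is the flip and (A1) holds.

Identify $V_4\o V_4$ with $(U\o U)\o(D\o D)$. By \eqref{act4} and \eqref{coact4}, the braiding $\sigma$ sends $(e_i\o e_k)\o(d\o d')$ to
\[ (e_k\o e_i)\o\big((1-N)d'\o(1-N)d\big)+2\,(e_i\o e_k)\o\big(Nd'\o(1-N)d\big). \]
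Hence $\sigma$ acts as $\id\o\sigma_+$ over the $3$-dimensional space of symmetric tensors in $U\o U$, and as $\id\o\sigma_-$ over the line of antisymmetric tensors, where
\[ \sigma_+(d\o d')=(1+N)d'\o(1-N)d,\qquad\sigma_-(d\o d')=-(1-3N)d'\o(1-N)d. \]
The operator $\sigma_+$ fixes the three independent vectors
\[ d_0\o d_0+d_1\o d_0,\qquad d_0\o d_1+d_1\o d_0,\qquad d_1\o d_1, \]
and $\sigma_-$ fixes $d_0\o d_1-d_1\o d_0-d_1\o d_1$. So $\dim I\geq3\cdot3+1=10$, which is (A2).

The matrix $(S(t_{ij}))$ is inverse to $(t_{ij})$, so $S(t_{ij})$ acts as $\delta_{ij}\id-A_{ij}\o N$. The element $S(s)=-s$ acts as $1$. Since $\sum_jA_{ij}e_j=3e_i$, we find
\[ \theta_{V_4}(e_i\o d)=(e_i\o d-3e_i\o Nd)+e_i\o Nd=e_i\o(1-2N)d. \qedhere \]
\end{proof}

\section{PI Hopf algebras with antipodes of infinite order}
We keep the notation of Section 4. To an admissible module $V\in\YD{L}$ we attach the Hopf algebra
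\[ H(V)=\E(V)\#K. \]
It is graded, with $K$ in degree $0$ and $V\o K$ in degree $1$.

\subsection{Ring-theoretic properties}

\begin{proposition}\label{ring}
Let $V$ be admissible of dimension $n$. Then $H(V)$ is affine, noetherian and PI, and $\GK H(V)=\GK L$. The square of its antipode is the identity on $K$ and equals $-\theta_V$ on $V$. If $L$ is pointed, then so is $H(V)$.
\end{proposition}

\begin{proof}
By Theorem \ref{space}, $H(V)$ is a free right $K$-module of rank $2^n$. It is also a finitely generated left $K$-module, since $rf=f_2\,(S^{-1}(f_1)\cdot r)$ for $r\in\E(V)$ and $f\in K$. The algebra $K\cong L\times L$ is affine and commutative. Hence $H(V)$ is affine and noetherian on both sides, and $\GK H(V)=\GK K=\GK L$. Left multiplication embeds $H(V)$ in the algebra of $2^n\times2^n$ matrices over $K$, so it is PI.

We have $S^2=\id$ on $K$ by commutativity, and Lemma \ref{square} gives the formula on $V$. The coradical of a graded coalgebra lies in degree $0$, which proves the last claim.
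\end{proof}

\subsection{Main results}
We can now answer the question of Brown and Zhang.

\begin{theorem}\label{main}
Let $\operatorname{char}\k=0$. Then $H(V_3)$ is a pointed affine noetherian PI Hopf algebra of Gelfand-Kirillov dimension $2$, and its antipode has infinite order.
\end{theorem}

\begin{proof}
The Hopf algebra $L_3$ has Gelfand-Kirillov dimension $2$. It is pointed, being generated by group-like elements and a skew-primitive element. Propositions \ref{rank3} and \ref{ring} give the stated properties of $H(V_3)$, together with $S^2(x)=-x$ and $S^2(y)=-(y-x)$. Therefore $S^{2r}(y)=(-1)^r(y-rx)$, which differs from $y$ whenever $r\neq0$.
\end{proof}

In $H(V_3)$ the map $S^2$ is conjugation by $zg$, as one sees on the generators. The second braided linear space shows that finite order fails even modulo inner automorphisms.

\begin{theorem}\label{outer}
Let $\operatorname{char}\k=0$. Then $H(V_4)$ is an affine noetherian PI Hopf algebra of Gelfand-Kirillov dimension $4$, and no nonzero power of its antipode is an inner automorphism.
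\end{theorem}

\begin{proof}
The first claim follows from Propositions \ref{rank4} and \ref{ring}. For the second we need the units of $K$. A unit of $L_4$ is a regular function without zeros on $SL_2\times\mathbb{G}_a$. It is constant on every coset of every subgroup isomorphic to $\mathbb{G}_a$. These subgroups generate the group, so the function is constant. As $K\cong L_4\times L_4$, every unit of $K$ has the form $\alpha+\beta z$ with $\alpha,\beta\in\k$.

Suppose that $S^r$ is inner for some $r\neq0$. Then so is $S^{2r}$, say $ah=S^{2r}(h)a$ for a unit $a$ and all $h\in H(V_4)$. The component of $a$ in degree $0$ is a unit $\alpha+\beta z$ of $K$. Put $v=e_1\o d_0$ and $v'=e_1\o d_1$, so that $S^{2r}(v)=(-1)^r(v-2rv')$. Since $zv=-vz$, the component in degree $1$ of the equation $av=S^{2r}(v)a$ is
\[ v\,(\alpha-\beta z)=(-1)^r(v-2rv')(\alpha+\beta z). \]
The elements $v,v'$ are right linearly independent over $K$. Thus $2r(\alpha+\beta z)=0$, which is impossible.
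\end{proof}

\begin{corollary}
Let $\operatorname{char}\k=0$. For every integer $n\geq2$ there is a pointed affine noetherian PI Hopf algebra of Gelfand-Kirillov dimension $n$ whose antipode has infinite order. For every $n\geq4$ there is an affine noetherian PI Hopf algebra of Gelfand-Kirillov dimension $n$ in which no nonzero power of the antipode is inner.
\end{corollary}

\begin{proof}
Tensor $H(V_3)$ or $H(V_4)$ with a polynomial Hopf algebra on primitive generators. The result maps onto the original Hopf algebra, and a power of the antipode that is trivial, or inner, remains so in a Hopf quotient.
\end{proof}

\subsection{The pointed example by generators and relations}
We end by writing out $H(V_3)$ without reference to braided categories. The following presentation is read off from \eqref{bos}, \eqref{v3} and Proposition \ref{rank3}.

\begin{corollary}
The algebra $H(V_3)$ is generated by commuting elements $g^{\pm1},u,z$ and by elements $x,y,w$, subject to
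\begin{gather*}
z^2=1,\qquad x^2=y^2=w^2=0,\qquad xy=-yx,\qquad xw=-wx,\qquad yw=-wy,\\
zx=-xz,\qquad zy=-yz,\qquad zw=-wz,\\
gx=xg,\qquad gy=(y-x)g,\qquad gw=wg,\\
ux=xu,\qquad uy=yu,\qquad uw=wu+xg.
\end{gather*}
The elements $g$ and $z$ are group-like, and
\begin{gather*}
\D(u)=1\o u+u\o g,\qquad\D(x)=x\o1+z\o x,\\
\D(w)=w\o1+zg\o w,\qquad\D(y)=y\o1+z\o y+zu\o w.
\end{gather*}
\end{corollary}

The key formula can be confirmed directly from this presentation. We have $S(w)=-zg^{-1}w$ and $S(y)=-zy+zug^{-1}w$, whence
\[ S^2(y)=-y+g^{-1}(uw-wu)=-y+x. \]
So the extra term of $\D(y)$ contributes a commutator to $S^2(y)$, just as in the examples of Zhuang \cite{zh}. The difference is that here the commutator generates a nilpotent ideal, which leaves room for a polynomial identity.

\begin{remark}
By Theorem \ref{degone}, in characteristic zero $H(V_3)$ is not generated by group-like and skew-primitive elements, and no pointed counterexample can be. In odd characteristic $p$, the square of the antipode of $H(V_3)$ has order $2p$, while the algebra still embeds in $8\times8$ matrices over a commutative ring. So the order in Theorem \ref{unip} cannot be bounded in terms of the degree of the identity alone. We do not know whether a counterexample of Gelfand-Kirillov dimension $1$ exists, nor whether there is a non-pointed one in positive characteristic.
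\end{remark}

\end{document}
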